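\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{Entropy is the only obstruction to fast driving of the Boltzmann
equation by an external force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known shortcuts to adiabaticity for the Boltzmann equation rest on local
Maxwellian solutions, which can only displace, rotate or dilate a gas. We
remove this restriction. For hard spheres and a class of cutoff hard potentials
in three dimensions, we prove that a time-dependent potential can bring any
continuous, Gaussian-bounded distribution arbitrarily close to any other with
the same number of particles and equal or larger entropy, in an arbitrarily
short time. Closeness includes energy and entropy, so that the condition is
also necessary. In particular, the adiabatic transformation between two traps
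of different shapes has a shortcut with arbitrarily small heating. This holds
even when it raises the peak phase-space density, which no collisionless
protocol can do. Only harmonic and spatially periodic potentials are needed.
\end{abstract}

\maketitle

Since 1872, the $H$-theorem has told us what cannot be done to a dilute gas:
whatever the external potential, the entropy does not decrease
\cite{Cercignani}. It is silent on the converse. Can every transformation that
it allows be carried out, and how long must this take? Thermodynamics offers a
partial answer. Two equilibrium states of equal entropy are connected by a
deformation of the trap that is slow compared with the relaxation of the gas.
With cold atoms, a slow change of shape of this kind can raise the peak
phase-space density reversibly \cite{Pinkse}. Collisions are essential to the
effect, since a potential alone conserves that density along trajectories
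\cite{Ketterle}.

Gu\'ery-Odelin, Muga, Ruiz-Montero and Trizac showed that slowness can
sometimes be dispensed with \cite{GMRT}. They extended Boltzmann's breathing
solutions to a time-dependent isotropic harmonic trap, with an optional
inverse-square term. They deduced a `shortcut to adiabaticity' (STA) that
changes the trap frequency in any prescribed time without heating. The
breathing mode has since been observed \cite{Lobser}, its stability has been
studied \cite{stability}, and the protocol has been extended to scale-invariant
driving of other traps \cite{review}. All these solutions are local
Maxwellians. Khalil and Bravo-Gadea recently classified such solutions: their
flow is always made of a translation, a rotation and an isotropic dilation
\cite{Khalil}. This route therefore cannot even change the aspect ratio of a
harmonic trap. A second line of work leaves out collisions. Building on
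Ref.~\cite{Berger}, Kazandjian, Pozzoli and Sigalotti proved that a potential
can steer the Liouville equation, as fast as desired, close to any
rearrangement of the initial distribution, and to nothing else \cite{KPS}.
Both approaches conserve the volume of every level set of the distribution,
whereas a slow change of shape generally alters these volumes.

Our goal is to show that, for the full nonlinear Boltzmann equation, all these
constraints can be lifted, and that only the particle number and the
$H$-theorem remain. Instead of cancelling the collision integral, we switch it
off and on. We first show that phase space can be rearranged quickly, without
giving collisions time to act. We then let collisions act on one part of the
gas, which absorbs the initial distribution level by level and builds the
target in the same way, almost reversibly.

We set the particle mass and $k_B$ to one, and write
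$\bs r=(x_1,x_2,x_3)$, $z=(\bs r,\bs v)$ and $\jz=(1+|z|^2)^{1/2}$. The
Boltzmann equation reads
\begin{equation}
\left(\partial_t+\bs v\cdot\bs\nabla_{\bs r}
-\bs\nabla_{\bs r}V\cdot\bs\nabla_{\bs v}\right)f=Q(f),
\label{eq:BE}
\end{equation}
with $Q(f)=Q^+(f,f)-f\,\nu[f]$ and
\begin{align*}
Q^+(p,q)&=\int d\bs v_*\,d\bs\sigma\;B\;p(\bs v')\,q(\bs v_*'),\\
\nu[p]&=\int d\bs v_*\,d\bs\sigma\;B\;p(\bs v_*).
\end{align*}
Here $\bs\sigma$ is a unit vector, $u=|\bs v-\bs v_*|$, and
$\bs v',\bs v_*'=(\bs v+\bs v_*\pm u\bs\sigma)/2$. We take
$B=u^\gamma b(\cos\vartheta)$, where $\vartheta$ is the scattering angle and
$0<\gamma\le1$. The function $b$ is continuous and positive on $[-1,1]$, with
$b(y)+b(-y)$ nondecreasing on $(0,1)$. Hard spheres correspond to $\gamma=1$
and constant $b$. No smallness of the collision rate is assumed.

We call \emph{state} a function with $0\le f\le Ce^{-a|z|^2}$ for some
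$C,a>0$, and we put $N(f)=\int f\,dz$ and $S(f)=-\int f\log f\,dz$. A
\emph{solution} satisfies Eq.~(\ref{eq:BE}) in integrated form along
trajectories, with a Gaussian bound that is uniform in time. It is unique, and
it is continuous if its initial state is \cite{suppl}. A \emph{protocol} is a
smooth potential $V(\bs r,t)$ on an interval $[0,t_f]$, which at each instant
is either periodic in space or of the form $\sum_jc_jx_j^2$, with $c_j$ of any
sign. Our result is the following.

\emph{Let $f_i\neq0$ be a continuous state, $g$ a state, and $k\ge0$. Suppose
that}
\begin{equation}
N(g)=N(f_i),\qquad S(g)\ge S(f_i).
\label{eq:cond}
\end{equation}
\emph{Then, for all $t_*>0$ and $\delta>0$, there is a protocol of duration
$t_f\le t_*$ such that the solution starting from $f_i$ exists on $[0,t_f]$,
and}
\begin{equation}
\int\jz^k\,|f(t_f)-g|\,dz+\big|S(f(t_f))-S(g)\big|<\delta .
\label{eq:main}
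\end{equation}
\emph{Conversely, if (\ref{eq:main}) can be achieved for every $\delta$, in any
time, then (\ref{eq:cond}) holds.}

The converse is particle conservation together with the $H$-theorem. To prove
the direct statement, we need a notion of convergence that controls the tails.
We write $f_n\to f$ when $f_n$ converges to $f$ in $L^1$ \emph{and} all the
$f_n$ obey one Gaussian bound. A set of states is called open if every sequence
converging to one of its points eventually stays in it. This defines a
topology, in which any map that preserves convergent sequences is continuous.
By dominated convergence, the left-hand side of (\ref{eq:main}) is a continuous
function of $f(t_f)$.

A volume-preserving injection $\Phi$ of phase space transports $f$ to $\Phi f$,
equal to $f\circ\Phi^{-1}$ on the image and to zero elsewhere. For such maps,
\begin{equation}
\left.\begin{array}{l}\Phi_n\to\Phi\ \text{almost everywhere}\\
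\langle\Phi_nz\rangle\le C\jz\ \text{for all }n\end{array}\right\}
\ \Rightarrow\ \Phi_nf\to\Phi f .
\label{eq:limit}
\end{equation}
Indeed, $\Phi_nf$ converges weakly to $\Phi f$ and has the same $L^2$ norm, so
it converges in $L^2$. The second hypothesis gives a common Gaussian bound,
and hence convergence in $L^1$.

We shall meet rescaled forms of Eq.~(\ref{eq:BE}),
\begin{equation}
\partial_sF+\xi(s,z)\cdot\nabla_zF=\kappa\,Q(F),\qquad 0\le s\le\tau,
\label{eq:scaled}
\end{equation}
where $\xi$ is smooth and divergence-free, with $|\xi|\le L\jz$. We use four
facts. The first three are proved in the Supplemental Material \cite{suppl}.

(i) Let $\kappa\to0$, and let $\xi$ tend locally uniformly to a smooth field
$\xi_0$, at fixed $L$ and $\tau$. For any state $F(0)$, the solution eventually
exists on $[0,\tau]$, and $F(\tau)\to\Phi F(0)$, where $\Phi$ is the flow of
$\xi_0$.

(ii) For $\xi=0$ and $\kappa=1$, the solution $\mathcal C_\tau f$ exists for
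every state $f$ and every $\tau$. The map $\mathcal C_\tau$ is continuous, and
$\mathcal C_\tau f\to f$ as $\tau\to0$. If $f$ is continuous, the solution with
$\kappa=1$ and $\xi=(\epsilon\bs v,\bs0)$ exists for small $\epsilon$, and
$F(\tau)\to\mathcal C_\tau f$ as $\epsilon\to0$.

(iii) For $V=0$, the states whose solution exists on a given interval
$[0,\theta]$ form an open set, on which $f(0)\mapsto f(\theta)$ is continuous.

(iv) A nonzero, spatially homogeneous solution that starts below a Maxwellian
stays below a fixed Maxwellian at all times \cite{GPV}. It converges in $L^1$
to the Maxwellian with the same density, momentum and energy \cite{Mouhot}.

As in quantum control \cite{BP}, it is convenient to compose idealized
operations. Let $\mathcal A_t$ be the set of states reached from $f_i$ by
protocols of duration at most $t$. These states are continuous. Let
$\mathcal R_t=\bigcap_{t'>t}\overline{\mathcal A_{t'}}$. Borrowing the notation
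of Lieb and Yngvason \cite{LY}, we write
\[
f\prec h\quad\text{if}\quad
f\in\mathcal R_t\Rightarrow h\in\mathcal R_t\ \text{ for all }t\ge0 .
\]
This relation is transitive, and $f\prec h_n\to h$ implies $f\prec h$. It
suffices to prove $f_i\prec g$. Then $g\in\overline{\mathcal A_{t_*}}$, so
$\mathcal A_{t_*}$ meets the open set defined by (\ref{eq:main}).

Let $\mathcal T$ be a continuous map on an open set $\mathcal O$ of states. If
$\mathcal T(\mathcal A_t\cap\mathcal O)\subset\mathcal R_{t+\theta}$ for all
$t$, then
\begin{equation}
\mathcal T(\mathcal R_t\cap\mathcal O)\subset\mathcal R_{t+\theta},
\label{eq:transfer}
\end{equation}
because $\mathcal R_t\cap\mathcal O$ lies in the closure of
$\mathcal A_{t'}\cap\mathcal O$ for every $t'>t$. By (iii), this applies to a
free flight of duration $\theta$. We call a phase-space map $\Phi$
\emph{available} if $f\prec\Phi f$ for every state $f$. Compositions of
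available maps are available, and so are their limits in the sense of
(\ref{eq:limit}).

Two kinds of maps are obtained directly. Let $\phi(s,\bs r)$, $0\le s\le1$, be
smooth, vanish near $s=0$ and $s=1$, and be either periodic in $\bs r$ or of
the form $\sum_jc_j(s)x_j^2$. Put
$\psi(t,\bs r)=\epsilon^{-1}\phi(t/\epsilon,\bs r)$. With $s=t/\epsilon$, the
pulse $V=\psi$ leads to Eq.~(\ref{eq:scaled}) with $\kappa=\epsilon$ and
$\xi=(\epsilon\bs v,-\bs\nabla\phi)$. By (i) and (\ref{eq:transfer}), the
\emph{kick} $\bs v\mapsto\bs v-\bs\nabla\int\phi\,ds$ is available. Next, take
the classical form of the fast-forward potential \cite{Masuda,BP},
\[
V=-\partial_t\psi-\tfrac12|\bs\nabla\psi|^2 .
\]
The velocity $\bs w=\bs v-\bs\nabla\psi$ equals $\bs v$ at both ends of the
pulse, and obeys $\dot{\bs w}=-(\bs w\cdot\bs\nabla)\bs\nabla\psi$. Since $Q$
is Galilean invariant, we obtain Eq.~(\ref{eq:scaled}) in the variables
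$(\bs r,\bs w)$, with $\kappa=\epsilon$ and
$\xi=(\bs\nabla\phi+\epsilon\bs w,-(\bs w\cdot\bs\nabla)\bs\nabla\phi)$. Hence
the flow of
\begin{equation}
\frac{d\bs r}{ds}=\bs\nabla\phi,\qquad
\frac{d\bs v}{ds}=-(\bs v\cdot\bs\nabla)\bs\nabla\phi
\label{eq:flow}
\end{equation}
is available. A quadratic $\phi$ gives the \emph{squeezes}
$(x_j,v_j)\mapsto(\lambda_jx_j,v_j/\lambda_j)$, with any $\lambda_j>0$.

These maps never separate two particles that share a position. That requires
free flight across the cloud, during which collisions act. We get around this
by making the cloud thin without changing its density or its velocities, which
is done by cutting it into small pieces and restacking them.

To cut, start from
$\phi=-\frac12\,\mathrm{dist}(\bs r,\epsilon\mathbb Z^3)^2$. The function
$\phi+r^2/2$ is a maximum of affine functions, and so is convex. Convolve
$\phi$ with a narrow, even, compactly supported mollifier. The Hessian remains
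bounded below by $-1$, so Eq.~(\ref{eq:flow}) gives
$|\bs v(s)|\le e^s|\bs v(0)|$ and $|d\bs r/ds|\le\epsilon$, uniformly in the
width of the mollifier. Inside the cube centered on
$\bs c\in\epsilon\mathbb Z^3$, away from its faces,
$\bs\nabla\phi=\bs c-\bs r$. We stop at $s=\log4$ and let the width tend to
zero. By (\ref{eq:limit}), the map that shrinks every cube,
$(\bs c+\bs y,\bs v)\mapsto(\bs c+\bs y/4,4\bs v)$, is available.

The gas now occupies boxes separated by vacuum. We may translate them and
stretch them along the axes, in a periodic pattern, as long as they stay apart.
It suffices to take $\phi$ quadratic near each box and to interpolate in the
gaps. Translate by $\epsilon/2$ along $x_2$ the boxes for which $c_1/\epsilon$
is odd. Bricks of sides $\epsilon(2,\frac12,1)$ placed at the new centers tile
space. Stretch each box to $(1-\epsilon)$ times its brick. Altogether,
positions have moved by $O(\epsilon)$, and $\bs v$ has become
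$(1-\epsilon)^{-1}(v_1/2,2v_2,v_3)$. Let $\epsilon\to0$, and restore the
velocities with a squeeze. The result is
$(\bs r,\bs v)\mapsto(x_1/2,2x_2,x_3,\bs v)$. By iteration,
\begin{equation}
P_\lambda:(\bs r,\bs v)\mapsto(\lambda x_1,x_2/\lambda,x_3,\bs v),
\qquad\lambda=2^{-n},
\label{eq:pancake}
\end{equation}
is available. So is its inverse, on exchanging the first two axes.

Now apply $P_\lambda$ to a state of $\mathcal R_t$, let the gas fly for a time
$\lambda\tau$, and apply $P_\lambda^{-1}$. In the original variables, this
amounts to Eq.~(\ref{eq:scaled}) with
\[
\kappa=\lambda,\qquad\xi=(v_1,\lambda^2v_2,\lambda v_3,\bs0).
\]
The solution exists for small $\lambda$ by (i), and
$F(\tau)\in\mathcal R_{t+\lambda\tau}$ by (\ref{eq:transfer}). Its limit as
$\lambda\to0$ thus lies in $\mathcal R_t$. The collisionless \emph{drift}
$x_1\mapsto x_1+\tau v_1$ is therefore available for all $\tau>0$, and likewise
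along the other axes.

The opposite regime is reached by an isotropic squeeze of factor $\lambda$, a
free flight of duration $\lambda^{3+\gamma}\tau$, and the inverse squeeze. This
gives
\[
\kappa=1,\qquad\xi=(\lambda^{1+\gamma}\bs v,\bs0).
\]
The same argument, with (ii) in place of (i), shows that
$\mathcal C_\tau\mathcal A_t\subset\mathcal R_t$. Since $\mathcal C_\tau$ is
continuous, (\ref{eq:transfer}) yields
\begin{equation}
f\prec\mathcal C_\tau f\quad\text{for all states $f$ and all $\tau\ge0$.}
\label{eq:collide}
\end{equation}

We next deduce from kicks and drifts that all rearrangements are accessible.
Denoting volumes by $|\cdot|$, we claim that for any two states,
\begin{equation}
|\{f>\ell\}|=|\{h>\ell\}|\ \text{ for all }\ell>0
\quad\Rightarrow\quad f\prec h .
\label{eq:rearr}
\end{equation}
As in the collisionless theory \cite{Katok,KPS}, we go through permutations of
cells, but here the tails must be controlled throughout.

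A drift of time $\sin\alpha$ between two kicks
$v_j\mapsto v_j-x_j\tan(\alpha/2)$ is a rotation by $\alpha\in(0,\pi)$ in the
plane $(x_j,v_j)$. All rotations in these planes are thus available. They turn
a Hamiltonian $c\cos(\zeta\cdot z+\alpha)$, $\zeta\in\mathbb R^6$, into a
function of $\bs r$ alone, whose flow is a kick. The Lie--Trotter formula then
gives the flow of any trigonometric polynomial. A smooth Hamiltonian of compact
support is a limit, locally in $C^2$, of trigonometric polynomials with
uniformly bounded gradients: periodize it with a large period and truncate the
Fourier series. In both limits the displacements are uniformly bounded, so
(\ref{eq:limit}) applies. The flow of such a Hamiltonian is therefore
available.

Two adjacent cells of a cubic grid in $\mathbb R^6$ form a set $R\times R'$.
Here $R$ is a rectangle in one plane $(x_j,v_j)$, which we write as $|x|<d_1$,
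$|v|<d_2$ in coordinates centered on it. The Hamiltonian
$\varrho=[(x/d_1)^{2n}+(v/d_2)^{2n}]^{1/n}$ is even and homogeneous of degree
two. Its orbits thus share one period $t_n$, and after half a period $(x,v)$
has become $(-x,-v)$. Take $H_n=\frac12t_n\,\omega_n(\varrho)\chi_n$. The smooth
function $\omega_n$ is constant near $0$, has slope one on $[1/n,1-1/n]$, and
vanishes beyond $1$. The cutoff $\chi_n$ is supported in $R'$, and equals one
on boxes that exhaust $R'$. The time-one flow of $H_n$ is the identity outside
the two cells, and converges almost everywhere to a map that exchanges them.
Such exchanges generate all permutations of the cells of a large cube.

Suppose first that $f$ and $h$ in (\ref{eq:rearr}) agree outside a cube. Let
$\bar f$ and $\bar h$ be their cell averages on a grid of that cube, and
permute the cells so that $\Phi\bar f$ is ordered like $\bar h$. Decreasing
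rearrangement does not increase $L^1$ distances \cite{LL}, so that, on the
cube,
$\|\Phi\bar f-\bar h\|_{L^1}\le\|\bar f-f\|_{L^1}+\|\bar h-h\|_{L^1}$. Refining
the grid gives $\Phi f\to h$. In general, let $G$ be a Gaussian above $f$ and
$h$. The ball $\{G>\ell\}$ contains $\{f>\ell\}$ and $\{h>\ell\}$. Define
$f_\ell$ as $f$ outside the ball, as $h$ on $\{h>\ell\}$, and on the rest of
the ball as a rearrangement of the values $f\le\ell$ taken in the ball. Then
$f\prec f_\ell$ by the first case. Moreover $f_\ell\le G$ and
$|f_\ell-h|\le\ell$, so $f_\ell\to h$ as $\ell\to0$. This proves
(\ref{eq:rearr}).

From now on, only the volumes of level sets matter. We write $f\oplus h$ for a
state made of a copy of $f$ in $x_1<0$ and a copy of $h$ in $x_1>0$
\cite{copy}. Collisions can be confined to one half. Indeed, replace the copy
of $h$ by its rearrangement $h(\lambda\bs r,\bs v/\lambda)$, apply
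(\ref{eq:collide}), and undo the rearrangement. We obtain
$\mathcal C_\tau f\oplus\mathcal C_{\lambda^{3+\gamma}\tau}h$, which tends to
$\mathcal C_\tau f\oplus h$ as $\lambda\to0$. If $f$ is spatially uniform in a
box $\Omega$ and zero outside, we may then let $\tau\to\infty$ by (iv). A box
of gas can thus be \emph{relaxed} to its Maxwellian while the rest is left
untouched.

A Maxwellian $c\,e^{-v^2/2T}$ in a box has
\[
N=c\,|\Omega|(2\pi T)^{3/2},\qquad S=N\left(\tfrac32-\log c\right).
\]
These two numbers determine it up to rearrangement, and we denote it by
$M(N,S)$, with $\Omega$ a unit cube for definiteness. Squeezing one axis by
$\lambda\ge1$ and relaxing raises $S/N$ by
$\log\lambda+\frac32\log[(2+\lambda^{-2})/3]$, which takes all nonnegative
values. Hence
\begin{equation}
M(N,S)\prec M(N,S')\qquad\text{for }S'\ge S .
\label{eq:heat}
\end{equation}
The peak $c$ exceeds a level $\ell$ when $X=(N,S)$ lies in the open convex cone
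\[
\mathcal K_\ell=\left\{N>0,\ S<N(\tfrac32-\log\ell)\right\}.
\]
This cone grows as $\ell$ decreases, and it contains the vector
$e_\ell=(1,-1-\log\ell)$.

The central step is an exchange of particles between the box and the rest of
the gas. Let $h$ be a state and $A$ a bounded subset of phase space. Let $h'$
equal $\ell>0$ on $A$ and $h$ elsewhere, and put $q=\int_A(h-\ell)\,dz$, which
may have either sign. Then
\begin{equation}
M(X)\oplus h\ \prec\ M(X+q\,e_\ell)\oplus h',
\label{eq:exchange}
\end{equation}
provided that $X$ and $X+q\,e_\ell$ both lie in $\mathcal K_\ell$.

To see this, rearrange $h$ on $A$ into $n$ portions of equal volume, with the
same distribution of values. In the box, select the velocity shell of
phase-space volume $|A|/n$ on whose inner surface $M=\ell$. It exists because
$c>\ell$, and $M=\ell+O(1/n)$ on it. By (\ref{eq:rearr}), we may swap the
content of the shell with one portion, laid out as a function of $|\bs v|$
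alone. Then relax the box. Let $\Delta f$ be the change made in the box by the
swap. It carries no momentum, an energy $O(1/n)$, and a number of particles
$\Delta N=q/n+O(n^{-2})$. As a function of $N$ and of the energy $E$, the
entropy of a Maxwellian has derivatives $\partial_NS=-1-\log c$ and
$\partial_ES=1/T$. After relaxation, therefore,
\begin{align*}
\Delta S&=-\int(1+\log M)\,\Delta f\,dz+O(n^{-2})\\
&=-(1+\log\ell)\,q/n+O(n^{-2}).
\end{align*}
The errors are uniform on a compact neighborhood, within $\mathcal K_\ell$, of
the segment from $X$ to $X+qe_\ell$. After all $n$ portions have been treated,
the box is at $X+qe_\ell+O(1/n)$, and the values on $A$ are $\ell+O(1/n)$.
Letting $n\to\infty$ gives (\ref{eq:exchange}).

We can now absorb any state $f\ne0$ into a box without producing entropy:
\begin{equation}
f\prec M\big(N(f),S(f)\big).
\label{eq:absorb}
\end{equation}
Let $K$ be the essential supremum of $f$, and let $\eta$ be small. To start the
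box, remove a set of volume $\eta$ on which $f\ge0.9K$. Lay out its content
uniformly in $\Omega$ and radially in a velocity ball, and relax it. A ball
filled at the constant level $K$ would give the peak
$c_0=\frac{4\pi}3(\frac5{2\pi})^{3/2}K\simeq2.97K$. Bounding the density and
the temperature, we find $0.9^{5/2}c_0\le c\le0.9^{-3/2}c_0$. The box thus
starts at a point $X_0\in\mathcal K_K$, with $X_0=O(\eta)$.

Call $h$ what remains of $f$, and put $w(\ell)=|\{h>\ell\}|$ and
$\ell_j=Ke^{-j\eta}$. At step $j=1,2,\dots$, apply (\ref{eq:exchange}) with
$\ell=\ell_j$ and $A=\{h>\ell_j\}$. This lowers $\min(h,\ell_{j-1})$ to
$\min(h,\ell_j)$, and transfers
$q_j=\int_{\ell_j}^{\ell_{j-1}}w\,d\ell\ge0$ particles. The step is allowed,
since $X_0$ and $e_{\ell_1},\dots,e_{\ell_j}$ all lie in
$\mathcal K_{\ell_j}$. This is why the highest levels are absorbed first. As
$j\to\infty$, nothing is left outside the box, which ends at
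$X_0+\sum_jq_je_{\ell_j}$. On the other hand,
\begin{equation}
\big(N(h),S(h)\big)=\int_0^Ke_\ell\,w(\ell)\,d\ell ,
\label{eq:layers}
\end{equation}
because $h\log h=\int_0^h(1+\log\ell)\,d\ell$. The sum and the integral differ
by at most $\eta N(h)$. Letting $\eta\to0$ proves (\ref{eq:absorb}).

The target is built in the reverse order. Put $N=N(g)$, and assume first that
$S(g)>S(f_i)$. Let $K$ now be the essential supremum of $g$, and take
$\ell_j=Ke^{-j\eta}$ for $1\le j\le n=\lceil\eta^{-2}\rceil$, with
$\ell_{n+1}=0$. Define
\[
A_j=\{g>\ell_j\},\qquad q_j=(\ell_j-\ell_{j+1})|A_j| .
\]
The staircase $\tilde g=\sum_j(\ell_j-\ell_{j+1})\bs1_{A_j}$ is smaller than
$g$ wherever $g>0$, and $\tilde g\to g$ as $\eta\to0$. Thus
$N_0=N-\sum_jq_j$ is positive and tends to zero. Put
\[
X_0=N_0\left(1,\tfrac32-\log K\right),\qquad X_j=X_{j-1}+q_je_{\ell_j}.
\]
Both $X_j$ and $X_{j-1}$ lie in $\mathcal K_{\ell_j}$. Starting from $M(X_n)$
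alone, we apply (\ref{eq:exchange}) for $j=n,\dots,1$. Each step raises the
level on $A_j$ from $\ell_{j+1}$ to $\ell_j$, with $q=-q_j$. Hence
$M(X_n)\prec M(X_0)\oplus\tilde g$.

Write $X_n=(N,\tilde S)$. Equation (\ref{eq:layers}), applied to $\tilde g$,
gives $|\tilde S-S(\tilde g)|\le\eta N+\ell_n|A_n|+O(N_0)$, so
$\tilde S\to S(g)$. For small $\eta$ we thus have $\tilde S>S(f_i)$, and
(\ref{eq:absorb}) and (\ref{eq:heat}) give
\begin{equation}
f_i\prec M(N,S(f_i))\prec M(N,\tilde S)\prec M(X_0)\oplus\tilde g .
\label{eq:chain}
\end{equation}
The leftover $M(X_0)$ has the fixed peak $K$ and a vanishing temperature, so it
tends to zero with $\eta$. By (\ref{eq:rearr}), $f_i\prec g$. If
$S(g)=S(f_i)$, we apply this to $\lambda^{-3}g(\bs r/\lambda,\bs v)$, whose
entropy is larger by $3N\log\lambda$, and let $\lambda$ decrease to $1$. The
proof is complete.

As an application, consider two smooth traps $V_i$ and $V_f$ that grow at
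least quadratically and at most polynomially. They may be anisotropic or
anharmonic, and may have several wells. Take for $f_i$ and $g$ their
equilibrium states, with equal particle numbers and equal entropies. Equation
(\ref{eq:main}) is then an STA: when $V_f$ is switched on at $t_f$, the excess
energy $\Delta E$ over the quasistatic value is as small as desired. So is the
relative entropy $\int f\log(f/g)\,dz=S(g)-S(f)+\Delta E/T_f$. The $H$-theorem
prevents it from growing afterwards, so the gas stays close to $g$. For
$V\propto r^p$, the equilibrium entropy is
\[
S/N=\tfrac32+\tfrac3p-\log\max f .
\]
Going from a quartic to a harmonic trap thus multiplies the peak phase-space
density by $e^{3/4}\simeq2.1$. The protocols of
Refs.~\cite{GMRT,review,Khalil,KPS} conserve that peak, and cannot approach
this final state, however long they last.

The tolerance $\delta$ cannot be set to zero. An exact transformation between
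equilibria of equal entropy produces no entropy, so the gas is a local
Maxwellian at all times. By Ref.~\cite{Khalil}, the two clouds then differ only
by a translation, a rotation and a dilation. The control of entropy in
(\ref{eq:main}) also matters. If $L^1$ closeness is all that is required,
\emph{every} state $g$ with $N(g)=N(f_i)$ can be approached in arbitrarily
short time. It suffices to aim at $(1-\eta)g+\eta h$, where $h$ spreads $N$
particles uniformly over a large phase-space ball. Since $S$ is concave,
(\ref{eq:cond}) holds when the ball is large enough. A vanishing fraction of
the gas then carries the entropy away, as in evaporative cooling.

These are statements about the Boltzmann equation, and they have limits. The
protocols are obtained through nested approximations, and we have no bound on
the forces or on the number of pulses needed for given $t_*$ and $\delta$. A
real gas ceases to be dilute under strong compression. Where they apply, the
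protocols of Ref.~\cite{GMRT} keep the advantages of being exact, explicit, and
valid for all collision laws and for quantum statistics.

In conclusion, we have determined the states to which an external potential can
drive a Boltzmann gas. They are those allowed by particle conservation and the
$H$-theorem, whether or not the initial and final states are at equilibrium,
and the collision rate sets no minimum duration. Within this description, a
speed limit on changing the shape of a trap must come from restrictions on the
available forces.

Natural extensions include the cost of these protocols under such restrictions,
two-dimensional gases, and the quantum Boltzmann equation, for which a change
of shape can take a Bose gas across the condensation threshold.

\bigskip
\begin{center}\textbf{SUPPLEMENTAL MATERIAL}\end{center}

We prove facts (i)--(iii). Suprema are essential suprema, and the constants
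$C,c>0$ may change from line to line.

\medskip\noindent\textbf{A. Basic estimates and proof of (i)}\smallskip

Consider Eq.~(\ref{eq:scaled}). Let $Z(s)$ be the trajectory of $\xi$ with
$Z(t)=z$, and put $\mathcal D[p](t,z)=\int_0^tp(s,Z(s))\,ds$. The equation
means
\[
F(t,z)=F(0,Z(0))+\kappa\,\mathcal D[Q(F)](t,z).
\]
As in the classical local theory \cite{KS}, we use a Gaussian weight that
widens in time:
\[
m(s,z)=\exp\!\big(-a\,e^{-(2L+1)s}\jz^2\big),\quad
\|F\|_s=\sup_z\frac{|F|}{m}.
\]
Since $|\xi|\le L\jz$, the quantities $\langle Z(s)\rangle$ and $\jz$ are
comparable on $[0,\tau]$, and $\frac d{ds}\log m(s,Z(s))\ge c\jz^2$. Hence
\begin{equation}
m(s,Z(s))\le m(t,z)\,e^{-c(t-s)\jz^2}.
\tag{S1}
\end{equation}
The weight is Maxwellian in $\bs v$, so $Q^+(m,m)=m\,\nu[m]\le C\jz m$. From
(S1) and $\jz e^{-cs\jz^2}\le Cs^{-1/2}$, we obtain
\begin{equation}
\mathcal D[\jz m]\le C\,m/\jz
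\tag{S2}
\end{equation}
and
\begin{multline}
\|\mathcal D[Q(F)-Q(G)]\|_t\\
\le C\int_0^t\frac{(\|F\|_s+\|G\|_s)\,\|F-G\|_s}{\sqrt{t-s}}\,ds .
\tag{S3}
\end{multline}
The contraction principle now gives a unique local solution. It can be
continued on $[0,\tau]$ as long as $\|F\|_s$ stays bounded, and it is
continuous if $F(0)$ is. It is nonnegative, because the same iteration can be
run with the loss term as an integrating factor. Any two Gaussian-bounded
solutions have finite norms when $a$ is small, so uniqueness holds among all of
them.

For small $\kappa$, the contraction works on the whole of $[0,\tau]$, and
$F(\tau)$ differs from the transported initial state by $O(\kappa)\,m$. The
flows of $\xi$ converge pointwise to that of $\xi_0$, with a uniform linear
bound. Together with (\ref{eq:limit}), this proves (i).

We also need stability in $L^1$. Let $h$ be the difference of two solutions of
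the same equation, both below a given Gaussian. For any $R\ge1$,
\[
\frac d{ds}\|h\|_{L^1}\le C\!\int\jz|h|\,dz\le CR\|h\|_{L^1}+Ce^{-cR^2},
\]
and therefore
\begin{equation}
\|h(s)\|_{L^1}\le e^{CR\tau}\big(\|h(0)\|_{L^1}+Ce^{-cR^2}\big).
\tag{S4}
\end{equation}
Taking $R$ large shows that $\|h(s)\|_{L^1}$ tends to zero with
$\|h(0)\|_{L^1}$, uniformly in $s$. Continuity of the evolution thus reduces to
uniform Gaussian bounds.

For these we use Carleman's representation \cite{Carleman},
\[
Q^+(p,q)(\bs v)=4\int\frac{p(\bs v')\,d\bs v'}{|\bs v-\bs v'|}
\int_\Pi\frac Bu\,q(\bs v_*')\,d\bs v_*' ,
\]
where $\Pi$ is the plane through $\bs v$ orthogonal to $\bs v'-\bs v$. Let
$J[q]$ be the supremum of the integrals of $q$ over planes. Since
$u\ge|\bs v-\bs v'|$, we have, for $p,q\ge0$,
\begin{equation}
Q^+(p,q)+Q^+(q,p)\le CJ[q]\int\frac{p(\bs v')\,d\bs v'}
{|\bs v-\bs v'|^{2-\gamma}} .
\tag{S5}
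\end{equation}
For the second term, we bounded $b$ by a constant and changed $\bs\sigma$ into
$-\bs\sigma$. Suppose that $p$ and $q$ are below a given Gaussian, and put
$\rho=\int p\,d\bs v$. Splitting the integral at
$|\bs v-\bs v'|=\rho^{1/3}$ gives
\begin{equation}
Q^+(p,q)+Q^+(q,p)\le C\rho^{(1+\gamma)/3}\le C\rho^{1/3}.
\tag{S6}
\end{equation}

\medskip\noindent\textbf{B. Collisions alone: proof of (ii)}\smallskip

Let $f\le C_0e^{-a_0|z|^2}$, and let $F$ be the local solution for $\xi=0$ and
$\kappa=1$. We show that, on its interval of existence within $[0,\tau]$,
\begin{equation}
F\le C\,w\,e^{-av^2},\qquad w=e^{-a_0r^2}\le1,
\tag{S7}
\end{equation}
where $C$ and $a$ depend only on $C_0$, $a_0$, $\tau$ and $B$. This gives
existence on $[0,\tau]$, and (S4) gives the continuity of $\mathcal C_\tau$.
The integrated equation gives $\mathcal C_\tau f\to f$ as $\tau\to0$. Our
argument is a finite-time version of those of Refs.~\cite{moments,Carleman},
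and is uniform as the density tends to zero. We fix $\bs r$.

Put $E=v^2+v_*^2$. For uniformly distributed $\bs\sigma$, each of
$|\bs v'|^2$ and $|\bs v_*'|^2$ is uniformly distributed on a subinterval of
$[0,E]$ centered at $E/2$. By convexity, its $k$th power has mean at most
$E^k/(k+1)$. Moreover $|\bs v'|^{2k}+|\bs v_*'|^{2k}\le E^k$. The mean of this
sum with the bounded weight $b$ is thus at most $c_kE^k$, where
$c_k=\min\{1,C/(k+1)\}$. In the equation for $\int Fv^{2k}d\bs v$, the terms
$c_kv^{2k}$ and $c_kv_*^{2k}$ are absorbed by the loss term, and only the mixed
terms of $c_kE^k$ remain. For $a\le1$ we have
$u^\gamma\le2a^{-1/2}(1+aE)$. The moments
$\mu_k=(a^k/k!)\int Fv^{2k}d\bs v$ therefore obey
\[
\frac{d\mu_k}{ds}\le\frac{Ca^{-1/2}}{k+1}
\sum_{\substack{i+j=k\\ i,j\ge1}}
\big[\mu_i\mu_j+2(i+1)\mu_{i+1}\mu_j\big].
\]
Thus $y_n=\mu_1+\dots+\mu_n$ satisfies $dy_n/ds\le Ca^{-1/2}y_n^2$, with $C$
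independent of $n$ and $a$. For $a\le a_0/2$, we have
$y_n(0)\le\int f(e^{av^2}-1)\,d\bs v\le Caw$. If $a^{1/2}\tau$ is small enough,
then $y_n(s)\le2y_n(0)$ for $s\le\tau$. Letting $n\to\infty$, we get
$\int Fe^{av^2}d\bs v\le Cw$.

Now put $G=F\min(e^{av^2},R)$ with $R\ge1$. Since
$v^2\le|\bs v'|^2+|\bs v_*'|^2$, we have $\partial_sG\le Q^+(G,G)$. Let
$I=\sup_{\bs v_0}\int G\,|\bs v-\bs v_0|^{-1}d\bs v$. The velocity $\bs v'$
runs over a sphere of diameter $u$. On that sphere, the mean of
$|\bs v'-\bs v_0|^{-1}$ is at most $2/u$, and each component of $\bs v'$, in
any direction, has a probability density at most $1/u$. Using
$u^{\gamma-1}\le1+1/u$, we find
\begin{align*}
I+J[G]&\le Cw+C\int_0^sds'\!\int GG_*\,u^{\gamma-1}d\bs v\,d\bs v_*\\
&\le Cw+C\int_0^s(w+I)\,ds' .
\end{align*}
Gronwall's lemma gives $I+J[G]\le Cw$. Then (S5) gives
$Q^+(G,G)\le C(w+\sup_{\bs v}G)$, and Gronwall's lemma again gives $G\le Cw$.
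The constants do not depend on $R$, which proves (S7).

Finally, let $f$ be continuous, and let $F$ be the solution for $\kappa=1$ and
$\xi=(\epsilon\bs v,\bs0)$. The continuous function $G(s)=\mathcal C_sf$
satisfies the integrated equation for $F$ up to the remainder
\[
f(z)-f(Z(0))+\int_0^t\big[Q(G)(s,z)-Q(G)(s,Z(s))\big]ds .
\]
Choose the exponent $a$ of $m$ strictly below the Gaussian decay rate of $G$.
The remainder, divided by $m$, is then small at large $|z|$, uniformly for
small $\epsilon$. On compact sets it tends to zero with $\epsilon$, by uniform
continuity. Its norm thus tends to zero, uniformly in $t$. As long as
$\|F-G\|_s\le1$, (S3) gives
\[
\|F-G\|_t\le o(1)+C\int_0^t\frac{\|F-G\|_s}{\sqrt{t-s}}\,ds .
\]
Iterating once and applying Gronwall's lemma, we get $\|F-G\|_t=o(1)$. For
small $\epsilon$, the solution therefore extends to $[0,\tau]$, and
$F(\tau)\to\mathcal C_\tau f$.

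\medskip\noindent\textbf{C. Free flight: proof of (iii)}\smallskip

Let $f$ be a solution on $[0,\theta]$ with $V=0$, and let $f_n(0)\to f(0)$. The
perturbation is small in $L^1$, but its amplitude may be large. As in
Ref.~\cite{Duan}, we use the fact that transport and collisions together
average it out.

Take $\xi=(\bs v,\bs0)$, and choose $a$ and $K_0$ so that $\|f\|_s\le K_0$ on
$[0,\theta]$ and $\|f_n\|_0\le K_0$. By (S2),
$\mathcal D[Q^+(m,m)]\le C_1m$ for some $C_1$. Put $K=K_0+4C_1K_0^2+1$, and let
$[0,\theta_n]$ be the largest subinterval of $[0,\theta]$ on which $f_n$ exists
with $\|f_n\|_s\le K$. We work on that interval. Constants may depend on $K$,
but not on $n$. By (S4), the difference $h_n=f_n-f$ satisfies
$\epsilon_n=\sup_s\|h_n(s)\|_{L^1}\to0$.

Along trajectories,
\[
\frac{dh_n}{ds}+\nu[f_n]h_n=Q^+(h_n,f_n)+Q^+(f,h_n)-f\nu[h_n].
\]
Let $R_n$ be the absolute value of the right-hand side. Since $\nu[f_n]\ge0$
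and $m$ increases along trajectories, $|h_n|\le K_0m+\mathcal D[R_n]$. Put
$\rho_n(s,\bs r)=\int|h_n|\,d\bs v$. Then $R_n\le C\rho_n^{1/3}$, by (S6) for
the gain terms and by the Cauchy--Schwarz inequality for the loss term. We also
have $R_n\le C\jz m$. The geometric mean of these bounds gives
$R_n\le C\rho_n^{1/6}e^{-cv^2}$. Now
\[
\int\rho_n\big(s,\bs r-(t-s)\bs v\big)\,d\bs v\le\frac{\epsilon_n}{(t-s)^3}.
\]
By H\"older's inequality, uniformly in $t$ and $\bs r$,
\begin{equation}
\int\mathcal D[R_n]\,d\bs v\le C\int_0^t\frac{\epsilon_n^{1/6}}{\sqrt{t-s}}\,ds
\le C\epsilon_n^{1/6}.
\tag{S8}
\end{equation}

We thus have $f_n\le2K_0m+p_n$, where $p_n=\min(\mathcal D[R_n],Km)$ has a
uniformly small local density. By (S6) and (S8),
\[
Q^+(f_n,f_n)\le4K_0^2Q^+(m,m)+C\min\big(\epsilon_n^{1/18},\jz m\big).
\]
Dropping the loss term in the equation for $f_n$ and using (S2), we obtain
\[
\frac{f_n}m\le K-1+C\min\Big(\frac{\epsilon_n^{1/18}}m,\frac1{\jz}\Big).
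\]
The last term tends to zero uniformly: the second bound applies at large $|z|$,
and the first on bounded sets. For large $n$, we therefore have
$\|f_n\|_s\le K-\frac12$ on $[0,\theta_n]$. If $\theta_n<\theta$, the local
theory would extend the solution with norm at most $K$, contrary to the
definition of $\theta_n$. Hence $f_n$ exists on $[0,\theta]$ with
$f_n\le Km$. Since $\epsilon_n\to0$, we conclude that
$f_n(\theta)\to f(\theta)$.

\begin{thebibliography}{99}

\bibitem{Cercignani} C. Cercignani, \emph{The Boltzmann Equation and Its
Applications} (Springer, New York, 1988).

\bibitem{Pinkse} P. W. H. Pinkse \emph{et al.}, Phys. Rev. Lett. \textbf{78},
990 (1997).

\bibitem{Ketterle} W. Ketterle and D. E. Pritchard, Phys. Rev. A \textbf{46},
4051 (1992).

\bibitem{GMRT} D. Gu\'ery-Odelin, J. G. Muga, M. J. Ruiz-Montero, and
E. Trizac, Phys. Rev. Lett. \textbf{112}, 180602 (2014); arXiv:1404.0502.

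\bibitem{Lobser} D. S. Lobser, A. E. S. Barentine, E. A. Cornell, and
H. J. Lewandowski, Nat. Phys. \textbf{11}, 1009 (2015).

\bibitem{stability} K. Carrapatoso, J. Dolbeault, F. H\'erau, S. Mischler,
C. Mouhot, and C. Schmeiser, arXiv:2105.04855. See also \emph{Nonlinear
stability of time-periodic Maxwell--Boltzmann distributions for the Boltzmann
equation}, arXiv:2612.21968.

\bibitem{review} D. Gu\'ery-Odelin, C. Jarzynski, C. A. Plata, A. Prados, and
E. Trizac, Rep. Prog. Phys. \textbf{86}, 035902 (2023).

\bibitem{Khalil} N. Khalil and J. Bravo-Gadea, \emph{Classifying exact
local-equilibrium solutions of the Boltzmann equation}, arXiv:2611.32468.

\bibitem{Berger} P. Berger and D. Turaev, \emph{Generators of groups of
Hamiltonian maps}, arXiv preprint (2022).

\bibitem{KPS} B. Kazandjian, E. Pozzoli, and M. Sigalotti, \emph{Orbits and
attainable Hamiltonian diffeomorphisms of mechanical Liouville equations},
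arXiv:2509.24960.

\bibitem{suppl} See the Supplemental Material that follows the main text.

\bibitem{GPV} I. M. Gamba, V. Panferov, and C. Villani, Arch. Ration. Mech.
Anal. \textbf{194}, 253 (2009), Theorem 1. The monotonicity assumption on $b$
is used only here.

\bibitem{Mouhot} C. Mouhot, Commun. Math. Phys. \textbf{261}, 629 (2006), and
references therein.

\bibitem{BP} K. Beauchard and E. Pozzoli, \emph{Small-time approximate
controllability of bilinear Schr\"odinger equations and diffeomorphisms},
arXiv:2410.02383. This work realizes gradient flows in small time, and
describes the earlier use of dilations to contract time.

\bibitem{LY} E. H. Lieb and J. Yngvason, Phys. Rep. \textbf{310}, 1 (1999).
There, entropy is shown to characterize adiabatic accessibility between
equilibrium states, starting from axioms.

\bibitem{Masuda} S. Masuda and K. Nakamura, Proc. R. Soc. A \textbf{466}, 1135
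(2010).

\bibitem{Katok} A. B. Katok, Math. USSR Izv. \textbf{7}, 535 (1973).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, Providence,
2001), Theorem 3.5.

\bibitem{copy} To copy a state into a half-space, translate the slabs
$j<x_1<j+1$ and stack them in the order $j=0,-1,1,-2,\dots$ This operation is
continuous on states and commutes with $\mathcal C_\tau$.

\bibitem{KS} S. Kaniel and M. Shinbrot, Commun. Math. Phys. \textbf{58}, 65
(1978).

\bibitem{Carleman} T. Carleman, \emph{Probl\`emes math\'ematiques dans la
th\'eorie cin\'etique des gaz} (Almqvist \& Wiksell, Uppsala, 1957). See also
Ref.~\cite{GPV}.

\bibitem{moments} A. V. Bobylev, J. Stat. Phys. \textbf{88}, 1183 (1997);
R. Alonso, J. A. Ca\~nizo, I. Gamba, and C. Mouhot, Commun. Partial Differ.
Equ. \textbf{38}, 155 (2013).

\bibitem{Duan} R. Duan, F. Huang, Y. Wang, and T. Yang, Arch. Ration. Mech.
Anal. \textbf{225}, 375 (2017).

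\end{thebibliography}
\end{document}
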